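\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\par\medskip\noindent{\bf Remark}\ }{\hfill$\diamondsuit$\par\medskip}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\bO{\overline{O}}
\def\bo{\overline{o}}
\def\mass{\mathfrak{m}}
\begin{document}

\title{Mass, K\"ahler Ends, and\\ Holomorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun showed that the Hein--LeBrun mass formula and Penrose-type inequality hold in every complex dimension $m\geq 2$ under Chru\'{s}ciel's fall-off conditions, which control the metric and its first derivatives. We prove that no condition on the derivatives is needed. Our Penrose inequality only requires a single end on which $g=\delta+o(|x|^{1-m})$ and the scalar curvature is integrable; the manifold may have arbitrary other complete ends. We also show that $C^0$ fall-off at any positive rate forces an asymptotically locally Euclidean K\"ahler manifold to be a resolution of a deformation of $\CC^m/\varGamma$. This goes beyond an expectation of Hein, R\u{a}sdeaconu, and \c{S}uvaina, and shows that the surfaces in LeBrun's inequality are iterated blow-ups of $\CC^2$.
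\end{abstract}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq 3$. In this article, an {\em asymptotically locally Euclidean} (or {\em ALE}\,) {\em end of order} $\tau>0$ is a closed subset $E\subset M$ which is a smooth submanifold with boundary, together with a diffeomorphism $E\approx\{x\in\RR^n : |x|\geq R\}/\varGamma$ under which
\begin{equation}\label{falloff}
g_{jk}=\delta_{jk}+O(|x|^{-\tau}).
\end{equation}
Here $\varGamma\subset\mathbf{O}(n)$ is a finite group acting freely on the unit sphere. When $\varGamma$ is trivial, the end is {\em asymptotically Euclidean} (or {\em AE}\,). A non-compact $M$ is an ALE or AE {\em manifold} if it is the union of a compact set and finitely many disjoint ends of the corresponding kind.

These definitions are weaker than the customary ones, because \eqref{falloff} says nothing about the derivatives of $g$. Chru\'{s}ciel \cite{chrusciel}, for instance, asks that $\tau>(n-2)/2$, that $g_{jk,\ell}=O(|x|^{-\tau-1})$, and that the scalar curvature $s$ be integrable, while Bartnik \cite{bartnik} also controls second derivatives. Under either set of hypotheses, the {\em mass} is defined as a multiple of the limit of the integrals $\int_{S_r/\varGamma}(g_{k\ell,k}-g_{kk,\ell})\mathbf{n}^\ell\, d\mathfrak{a}$ over large coordinate spheres. However, the derivatives disappear from this expression if one averages over the radius, an idea used by Burkhardt-Guim \cite{bg1}. Put $\varrho=|x|$, fix a smooth $\chi:\RR\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and let $\chi_r$ equal $\chi(\varrho/r)$ on $E$ and $1$ on the rest of $M$. For $n=2m$, we set
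\begin{equation}\label{massdef}
\mass(E)=\lim_{r\to\infty}\ \mathfrak{c}_m\int_E (g_{k\ell}-\delta_{k\ell})\,(\chi_{r,k\ell}-\delta_{k\ell}\,\chi_{r,jj})\,dx,
\qquad \mathfrak{c}_m=\frac{(m-1)!}{4(2m-1)\pi^m}.
\end{equation}
One integration by parts turns this integral into a weighted average of the sphere integrals. Thus \eqref{massdef} is the usual mass, normalized as in \cite{heinleb,lebrun}, whenever the usual mass exists.

Hein and LeBrun \cite{heinleb} discovered that the mass of an ALE {\em K\"ahler} manifold of complex dimension $m$ is the sum of a cohomological term and a multiple of the total scalar curvature. In the AE case with $s\geq0$, they deduced a Penrose-type inequality, which bounds the mass from below by the volume of a canonical divisor. Their treatment of $m=2$ needed more than Chru\'{s}ciel's conditions, and LeBrun \cite{lebrun} removed this extra hypothesis by symplectic methods. As he pointed out, those methods determine the diffeomorphism type of an AE K\"ahler surface, but do not show that it is a blow-up of $\CC^2$. The complex structures of ALE K\"ahler manifolds were described by Hein, R\u{a}sdeaconu, and \c{S}uvaina \cite{hrs}, assuming weighted $C^{2,\alpha}$ fall-off of both $g$ and $J$. They expected $C^{1,\alpha}$ fall-off to be enough, but noted that existing methods did not seem to reach that far \cite[\S 2.1]{hrs}. Later work on conical ends \cite{yao}, on stability \cite{klemmensen,merkel}, and on almost-K\"ahler metrics \cite{ghosh} likewise assumes that derivatives of the metric decay, and that every end is of the model type.

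Here we will prove the following results, for every $m\geq 2$, with no fall-off hypothesis on $J$ or on the derivatives of $g$.
\begin{enumerate}[(i)]
\item An ALE K\"ahler manifold of any order $\tau>0$ has just one end, and is a resolution of a deformation of $\CC^m/\varGamma$. An AE K\"ahler surface is an iterated blow-up of $\CC^2$ (Theorem \ref{structure}).
\item The Hein--LeBrun mass formula holds as soon as $\tau>m-1$ and $s\in L^1$ (Theorem \ref{formula}).
\item Suppose that a complete K\"ahler manifold with $s\geq0$ has an AE end $E$ on which $g_{jk}=\delta_{jk}+o(|x|^{1-m})$ and $s$ is integrable. Then, whatever its other ends may be, it carries a natural effective canonical divisor $\sum n_jD_j$, and
$$\mass(E)\ \geq\ \frac{(m-1)!}{(2m-1)\pi^{m-1}}\sum_j n_j\Vol(D_j)+\mathfrak{c}_m\int_M s\,d\mu ,$$
with equality if there are no other ends (Theorem \ref{penrose}).
\end{enumerate}
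Other ends really can occur in (iii), and the equality becomes false if $o$ is replaced by $O$. For comparison, Riemannian positive mass theorems with arbitrary ends are proved in \cite{luy,zhu} under differentiated fall-off, while positive mass theorems for continuous metrics are proved in \cite{mazyao} on $\RR^3$ and in \cite{bg2} for small perturbations of Euclidean space. Unlike the last two papers, we work with metrics that are regular locally, and are rough only in their asymptotics.

The arguments of \cite{heinleb,hrs,lebrun} all begin by compactifying the end, and that is where they need derivatives. We instead construct holomorphic functions directly out of harmonic ones. This is possible because the weak form of the equations $d\alpha=0$, $d^*\alpha=0$ involves the metric only algebraically.

\section{The Asymptotic Complex Structure}\label{first}

Throughout, $(M,g,J)$ is a complete connected K\"ahler manifold of real dimension $n=2m\geq4$, with K\"ahler form $\omega=g(J\cdot,\cdot)$, and $E$ is an ALE end of order $\tau$. We shrink $E$ freely, and in particular assume that $\varrho\geq1$ and $|g-\delta|\leq\frac12$ on $E$. Tensors on $E$ are identified with their lifts to the exterior of a ball in $\RR^n$. Note that $H^1(E,\RR)=H^2(E,\RR)=0$. We take $g$ to be smooth, although $C^2$ is enough, as explained at the close of the article. A subscript $0$ marks a Euclidean object.

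Our conventions are $\Delta=\dv\nabla$ and $d^cf=-df\circ J=\nabla f\lrcorner\,\omega$, so that $dd^c=2i\partial\bar\partial$ and $dd^cf\wedge\omega^{m-1}=(m-1)!\,\Delta f\,d\mu$. The form $d^cf$ is always co-closed. If $f$ is harmonic, then $dd^cf$ is a closed primitive $(1,1)$-form; since such forms satisfy $\star\alpha=-\alpha\wedge\omega^{m-2}/(m-2)!$, it is co-closed, too.

Three further facts will be used repeatedly. First, if $\beta$ and $d\beta$ are locally $L^2$ and $d\beta$ is co-closed, then pairing $d\beta$ with $d(\zeta^2\beta)$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\zeta^2|d\beta|^2d\mu\leq4\int|d\zeta|^2|\beta|^2d\mu
\end{equation}
for every compactly supported Lipschitz function $\zeta$. Second, in a chart where $|g-\delta|\leq\frac12$, define an endomorphism $A$ of $\Lambda^p$ by $\langle\alpha,\gamma\rangle_g\,d\mu=\langle\alpha+A\alpha,\gamma\rangle_0\,dx$. Then $|A|\leq C|g-\delta|$, and
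\begin{equation}\label{weak}
d^*\alpha=0\quad\Longleftrightarrow\quad d_0^*(\alpha+A\alpha)=0.
\end{equation}
Third, let $T$ be the orthogonal projection of $L^2(\RR^n,\Lambda^p)$ onto the closed forms. Then $dTe=0$ and $d_0^*Te=d_0^*e$. Since $T$ is a combination of second derivatives of the Newtonian potential, its kernel is $O(|x-x'|^{-n})$ off the diagonal.

When the Christoffel symbols decay, one finds the limit of $J$ at infinity by parallel transport. The following estimate will take the place of that argument. Its first step is borrowed from the rigidity theorem of Friesecke, James, and M\"uller \cite{fjm}.

\begin{lem}\label{rigid}
Let $(g,J,\omega)$ be any K\"ahler structure on the closed unit ball $\mathbf{B}_1\subset\RR^n$ such that $|g-\delta|\leq\epsilon\leq\frac12$. Then there is a constant-coefficient $2$-form $\omega_*$ with $\|\omega-\omega_*\|_{L^2(\mathbf{B}_{1/2})}\leq C\epsilon$, where $C$ depends only on $n$.
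\end{lem}
\begin{proof}
The form $\omega$ is bounded, closed, and co-closed. Extend $A\omega$ by zero, and set $W=\omega+T(A\omega)$. Then $\|W-\omega\|_{L^2}\leq C\epsilon$, and \eqref{weak} shows that $dW=0$ and $d_0^*W=0$ in the ball. In particular, the components of $W$ are $\delta$-harmonic. It suffices to show that their first derivatives are $O(\epsilon)$ on $\mathbf{B}_{1/2}$.

Let $S$ be a trace-free symmetric matrix with $|S|\leq1$, put $Q=\frac12S_{p\ell}x^px^\ell$, and let $f$ be the $g$-harmonic function with the same boundary values as $Q$. Testing the equation against $f-Q$ gives $\|df-dQ\|_{L^2}\leq C\epsilon$. Hence $\beta=d^cf=\nabla f\lrcorner\,\omega$ lies within $C\epsilon$, in $L^2$, of the $1$-form $\beta'$ with components $\beta'_k=S_{p\ell}x^pW_{\ell k}$. Both $\beta$ and $d\beta$ are $g$-co-closed, so
$$\Delta_0\beta=-(dd_0^*+d_0^*d)\beta=dd_0^*(A\beta)+d_0^*(A\,d\beta).$$
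By \eqref{cacc}, the forms $A\beta$ and $A\,d\beta$ are $O(\epsilon)$ in $L^2(\mathbf{B}_{3/4})$. Now let $x\in\mathbf{B}_{1/2}$, and let $\psi$ be a standard radial bump function of integral $1$, centered at $x$ and of radius $\frac14$. Since $\Delta_0\beta'_k=2S_{p\ell}W_{\ell k,p}$ is harmonic, the mean value property gives
$$2S_{p\ell}W_{\ell k,p}(x)=\int\beta'_k\,\Delta_0\psi\,dx=\int\beta_k\,\Delta_0\psi\,dx+O(\epsilon)=O(\epsilon).$$
We also have $W_{\ell k,\ell}=0$, because $d_0^*W=0$. Thus $W_{\ell k,p}$, which is skew in $(\ell,k)$, is also skew in $(p,\ell)$ up to an error $O(\epsilon)$. It therefore differs by $O(\epsilon)$ from its total skew-symmetrization, which vanishes because $dW=0$.
\end{proof}

Since this estimate is not pointwise, we will measure fall-off in the mean. For a tensor field $\alpha$ on $E$, set
$$\|\alpha\|_r=\Big(r^{-n}\int_{r<|x|<2r}|\alpha|^2dx\Big)^{1/2},$$
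and write $\alpha=\bO(\varrho^a)$ or $\alpha=\bo(\varrho^a)$ when $\|\alpha\|_r$ is $O(r^a)$ or $o(r^a)$. For example, every $L^2$ form is $\bO(\varrho^{-m})$.

\begin{prop}\label{limitJ}
After an orthogonal change of coordinates, $\varGamma\subset\mathbf{U}(m)$ and
$$\omega-\omega_0=\bO(\varrho^{-\tau}),\qquad J-J_0=\bO(\varrho^{-\tau}),$$
where $(J_0,\omega_0)$ is the standard structure on $\CC^m$. If $g-\delta=o(\varrho^{-\tau})$, then $\bO$ can be replaced by $\bo$.
\end{prop}
\begin{proof}
Cover the annulus $2^j<|x|<2^{j+2}$ by a fixed pattern of overlapping balls, and apply Lemma \ref{rigid} to each one after rescaling. On this annulus, the root-mean-square distance from $\omega$ to some constant form $\omega^{(j)}$ is then at most $C\sup_{|x|\geq2^{j-1}}|g-\delta|$. Consecutive annuli overlap, so the $\omega^{(j)}$ converge geometrically to a constant form $\omega_0$, and $\omega-\omega_0$ has the stated fall-off. The same follows for $J-J_0$, where $\omega_0=\delta(J_0\cdot,\cdot)$. Taking limits along a sequence of points, we see that $J_0$ is an orthogonal complex structure. It is $\varGamma$-invariant because the limit is unique.
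\end{proof}

We next need a version of the familiar weighted estimates (cf.\ \cite{bartnik}) that tolerates rough coefficients. Call a real number $b$ {\em admissible} if $b>1-n$ and $b\notin\{0,1,2,\ldots\}$, and put $[e]_b=\sup_{r\geq1}r^{-b}\|e\|_r$.

\begin{lem}\label{flat}
For each admissible $b$, there is a linear operator $T_b$ on the forms on $\{|x|>1\}$ with $[e]_b<\infty$ such that
$$dT_be=0,\qquad d_0^*T_be=d_0^*e,\qquad [T_be]_b\leq C[e]_b.$$
If $e=\bo(\varrho^b)$, then $T_be=\bo(\varrho^b)$.
\end{lem}
\begin{proof}
Let $k$ be the least non-negative integer greater than $b$. Put $k'=k-1$ if $k>0$, and $k'=-n$ if $k=0$, so that $k'<b<k$. Write $e=\sum_{j\geq0}e_j$, with $e_j$ supported where $2^j\leq|x|\leq2^{j+1}$. On the ball $|x|<2^j$, the form $Te_j$ is closed and $\delta$-co-closed. Let $\Pi_j$ be the sum of the terms of degree $<k$ in its Taylor series at $0$; this is again closed and $\delta$-co-closed. With $t=2^{-j}r$, we have
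$$\|Te_j-\Pi_j\|_r\leq C\,\|e\|_{2^j}\min(t^k,t^{k'}).$$
Indeed, this follows from interior estimates for harmonic functions when $t\leq\frac14$, from the $L^2$ bound on $T$ when $\frac14\leq t\leq4$, and from the decay of the kernel and the degree of $\Pi_j$ when $t\geq4$. Hence $T_be=\sum_j(Te_j-\Pi_j)$ converges in $L^2_{\rm loc}$, and
$$r^{-b}\|T_be\|_r\leq C\sum_j 2^{-jb}\|e\|_{2^j}\min(t^{k-b},t^{k'-b}).$$
The last factor decays geometrically as $j$ moves away from $\log_2r$, and both claims follow.
\end{proof}

We will say that $\alpha$ has {\em leading term} $\alpha_k$ if $\alpha_k\neq0$ is a form whose coefficients are homogeneous polynomials of degree $k\geq0$, and $\alpha=\alpha_k+\bO(\varrho^{k-\kappa})$ for some $\kappa>0$. Because $J$ and $\omega$ are bounded, Proposition \ref{limitJ} shows that if $\alpha$ has type $(p,q)$, or is primitive, then so is $\alpha_k$ relative to $(J_0,\omega_0)$.

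\begin{prop}\label{expand}
Let $\alpha=\bO(\varrho^a)$ be a closed and co-closed complex-valued form on $E$.
\begin{enumerate}[(a)]
\item If $b\geq a-\tau$ is admissible, then $\alpha=\Pi+\bO(\varrho^b)$ for a closed, $\delta$-co-closed, $\varGamma$-invariant form $\Pi$ with polynomial coefficients. If $g-\delta=o(\varrho^{-\tau})$, the remainder is $\bo(\varrho^b)$.
\item Either $\alpha$ has a leading term, which is then closed and $\varGamma$-invariant, or else $\alpha=\bO(\varrho^b)$ for every $b>1-n$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{weak}, the form $\alpha+T_b(A\alpha)$ is closed and $\delta$-co-closed outside a ball. Its components are thus harmonic functions of polynomial growth, and an expansion in spherical harmonics expresses it as $\Pi+c\varrho^{2-n}+O(\varrho^{1-n})$, where $c$ has constant coefficients. Each homogeneous term is separately closed and $\delta$-co-closed. Hence $d\varrho\wedge c=0$ and $\partial_\varrho\lrcorner\,c=0$, which forces $c=0$. Averaging $\Pi$ over $\varGamma$ now proves (a).

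For (b), let $a_0$ be the infimum of all $a$ with $\alpha=\bO(\varrho^a)$. If $a_0>1-n$, we can apply (a) with some admissible $b<a_0$. Then $\Pi$ must be non-zero and of degree greater than $b$, and its top homogeneous part is a leading term.
\end{proof}

For functions, these estimates in the mean imply pointwise ones.

\begin{lem}\label{pointwise}
Let $f$ be harmonic on $E$, with $df=dP+\bO(\varrho^{a-1})$ and $a\neq0$. Suppose that $P$ is either zero or a $\delta$-harmonic polynomial of degree $\leq a+\tau$. Then $f=P+c+O(\varrho^a)$ for some constant $c$.
\end{lem}
\begin{proof}
Put $w=f-P$. By the Poincar\'e inequality, the averages of $w$ over consecutive dyadic annuli differ by $O(r^a)$, and so $w-c=\bO(\varrho^a)$ for some $c$. Since $d_0^*(dw+A\,dw)=-d_0^*(A\,dP)$ and $A\,dP=O(\varrho^{a-1})$, the claim follows from the local boundedness theorem of De Giorgi and Moser \cite[Theorem 8.17]{gt} on rescaled annuli.
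\end{proof}

\section{From Harmonic to Holomorphic Functions}

In this section we decrease $\tau$, if necessary, so that $0<\tau<1$. Let $M_r$ be the complement in $M$ of the part of $E$ where $\varrho>r$. This set need not be compact, since it contains all the other ends of $M$. We will call a form on $M$ {\em tame} if it belongs to $L^2(M_r)$ for every $r$. Completeness will enter through the existence of compactly supported Lipschitz functions $0\leq\zeta_i\nearrow1$ with $\sup|d\zeta_i|\to0$, as in \cite{gaffney}.

\begin{lem}\label{extend}
If $f$ is harmonic near infinity in $E$, there is a harmonic function $\varphi$ on $M$ such that $d\varphi$ is tame and $d\varphi-df$ is $L^2$ near infinity in $E$.
\end{lem}
\begin{proof}
Integration along rays gives the Hardy inequality $\int_E\varrho^{-2}|\psi|^2\leq C\int_E|d\psi|^2$ for all $\psi\in C_c^\infty(M)$. Together with the Poincar\'e inequality on bounded domains, this shows that the completion of $C_c^\infty(M)$ in the norm $\|d\psi\|_{L^2}$ embeds continuously in $W^{1,2}_{\rm loc}(M)$. For large $R$, the function $f_0=(1-\chi_R)f$ has compactly supported Laplacian. The Riesz representation theorem therefore provides a $w$ in this completion with $\Delta w=-\Delta f_0$, and we take $\varphi=f_0+w$.
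\end{proof}

\begin{lem}\label{harmonic}
Let $Q$ be a $\varGamma$-invariant $\delta$-harmonic homogeneous polynomial of degree $k\geq1$. Then there is a harmonic function $\varphi_Q$ on $M$ such that $d\varphi_Q$ is tame and
$$d\varphi_Q=dQ+\bO(\varrho^{k-1-\tau}),\qquad dd^c\varphi_Q=dd_0^cQ+\bO(\varrho^{k-2-\tau}).$$
\end{lem}
\begin{proof}
The number $b=k-1-\tau$ is admissible, and exceeds $-m$. Let $A_R$ equal $A$ where $|x|>R$, and $0$ elsewhere. For large $R$, the map $\xi\mapsto-T_b\big(A_R(dQ+\xi)\big)$ is a contraction for the norm $[\,\cdot\,]_b$. If $\xi$ is its fixed point, then $dQ+\xi$ is closed, and by \eqref{weak} it is co-closed where $|x|>R$. It is therefore the differential of a harmonic function there. Averaging over $\varGamma$ and applying Lemma \ref{extend}, we obtain $\varphi_Q$ and the first estimate.

By Proposition \ref{limitJ}, the form $\beta=d^c\varphi_Q-d_0^cQ$ is $\bO(\varrho^b)$. Since $dd^c\varphi_Q$ is $g$-co-closed and $dd_0^cQ$ is $\delta$-co-closed,
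$$\int\langle d\beta,d\gamma\rangle_g\,d\mu=-\int\langle A\,dd_0^cQ,d\gamma\rangle_0\,dx$$
for every compactly supported $1$-form $\gamma$ in the interior of $E$. Taking $\gamma=\zeta^2\beta$, where $\zeta$ is a cut-off adapted to a dyadic annulus, gives $\|d\beta\|_r\leq C(r^{b-1}+r^{k-2-\tau})$. This is the second estimate.
\end{proof}

Harmonic functions of finite energy on complete K\"ahler manifolds are pluriharmonic \cite{li}, and Conlon and Hein \cite{conlonhein} proved a similar statement for subquadratic growth on asymptotically conical manifolds. Here is the variant that we need.

\begin{lem}\label{pluri}
Let $\varphi$ be harmonic on $M$, with $d\varphi$ tame and $dd^c\varphi=\bO(\varrho^a)$ for some $a$. Then $dd^c\varphi$ either has a leading term or vanishes identically.
\end{lem}
\begin{proof}
Suppose that $\alpha=dd^c\varphi$ has no leading term. By Proposition \ref{expand}, $\alpha=\bO(\varrho^b)$ for $b=\frac32-n$, and $b<-m\leq-2$. The radial integral
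\begin{equation}\label{radial}
\beta'(x)=-\int_1^\infty t\,\big(x\lrcorner\,\alpha(tx)\big)\,dt
\end{equation}
therefore converges in $L^2_{\rm loc}$, and defines a primitive of $\alpha$ on $E$ with $\beta'=\bO(\varrho^{b+1})$. Since $H^1(E,\RR)=0$, we have $d^c\varphi-\beta'=dw$ for some $w\in W^{1,2}_{\rm loc}$. Then $\beta=d^c\varphi-d[(1-\chi_R)w]$ is a tame primitive of $\alpha$ on $M$ which equals $\beta'$ near infinity in $E$. Apply \eqref{cacc} with $\zeta=\zeta_i\chi_r$, and let $i\to\infty$. The result is
$$\int_{M_r}|\alpha|^2d\mu\leq4\int|d\chi_r|^2|\beta'|^2d\mu\leq Cr^{n+2b},$$
and the right-hand side tends to zero as $r\to\infty$.
\end{proof}

Let $\mathscr{R}=\bigoplus\mathscr{R}_k$ denote the graded ring of $\varGamma$-invariant holomorphic polynomials on $\CC^m$.

\begin{prop}\label{holo}
\mbox{}
\begin{enumerate}[(a)]
\item For every $P\in\mathscr{R}_k$, $k\geq1$, there is a holomorphic function $f$ on $M$ such that $df$ is tame and $df=dP+\bO(\varrho^{k-1-\tau})$.
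\item A holomorphic function on $E$ whose differential is $L^2$ must be constant.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct $f$ on $E$ alone. Start with $\varphi=\varphi_P$, so that $dd^c\varphi=\bO(\varrho^{k-2-\tau})$. If $dd^c\varphi\neq0$, Lemma \ref{pluri} gives it a leading term $\alpha_\ell$, with $0\leq\ell<k-2$. This is a closed primitive $(1,1)$-form on $\CC^m$. Applying the local $\partial\bar\partial$-lemma, extracting a Taylor coefficient, and averaging, we write $\alpha_\ell=dd_0^cQ$ for a $\varGamma$-invariant homogeneous polynomial $Q$ of degree $\ell+2<k$. Since $\alpha_\ell$ is primitive, $Q$ is $\delta$-harmonic. Now replace $\varphi$ by $\varphi-\varphi_Q$. By Lemma \ref{harmonic}, any leading term of the new $dd^c\varphi$ has degree less than $\ell$. After finitely many such steps we therefore have $dd^c\varphi=0$, while $d\varphi$ is still tame and still equals $dP+\bO(\varrho^{k-1-\tau})$. Thus $\vartheta=\partial\varphi$ is a tame closed $(1,0)$-form on $M$ with $\vartheta=dP+\bO(\varrho^{k-1-\tau})$. On $E$, it is the differential of a holomorphic function $f$. If $P\neq0$, Lemma \ref{pointwise} shows that $f$ is unbounded.

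Next we use one such unbounded $f$ to prove (b). Let $f'$ be holomorphic on $E$, with $df'\in L^2$. By Lemma \ref{pointwise}, $f'$ tends to a constant at infinity, which we may take to be $0$. Suppose that $f'(p)\neq0$ at some point $p$ where $|f(p)|>\max_{\partial E}|f|$. The level set $Y=\{f'=f'(p)\}\subset E$ is then compact, and has dimension at least $m-1\geq1$ at each of its points off $\partial E$. Let $p_1$ maximize $|f|$ on $Y$. The set $Y\cap\{f=f(p_1)\}$ is compact and misses $\partial E$, and by the maximum principle it is open in $Y$. It is therefore a compact analytic set of positive dimension. This is impossible, because $\omega$ is exact on $E$. So $f'$ vanishes on a non-empty open set, and hence everywhere.

Finally, we extend $f$ to $M$. Lemma \ref{extend} gives a harmonic function $\varphi'$ on $M$ such that $\gamma=\vartheta-d\varphi'$ belongs to $L^2(M)$. Locally $\gamma$ is the differential of a harmonic function, so $d(\gamma\circ J)$ is co-closed, and \eqref{cacc} with $\zeta=\zeta_i$ shows that it vanishes. Hence $\gamma^{1,0}$ and $\overline{\gamma^{0,1}}$ are closed holomorphic $1$-forms in $L^2$. They are exact on $E$, so they vanish there by (b), and therefore vanish on $M$. Thus $d\varphi'=\vartheta$, and $\varphi'$ is the required holomorphic function.
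\end{proof}

\section{Filling In the End}\label{filling}

We now assemble these functions into a map to an affine variety. The degeneration used for this purpose is the one that appears in \cite[\S 3]{hrs}, where it is obtained from a compactification.

Let $\mathscr{A}_k$ be the space of holomorphic functions on $M$ which are $O(\varrho^k)$ on $E$, and let $\mathscr{A}=\bigcup\mathscr{A}_k$. If $f\in\mathscr{A}$ is non-constant, then $df$ has polynomial growth in the mean by \eqref{cacc}, and is not in $L^2(E)$ by Proposition \ref{holo}(b). By Proposition \ref{expand}(b), it has a leading term. This is closed and of type $(1,0)$, so it equals $dP$ for some $P\in\mathscr{R}_k$ with $k\geq1$, and Lemma \ref{pointwise} then gives $f=P+o(\varrho^k)$. Conversely, every $P$ arises in this way, by Proposition \ref{holo}(a). Thus every non-zero element of $\mathscr{A}$ has a non-negative integer order of growth, and
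\begin{equation}\label{graded}
\bigoplus_{k\geq0}\mathscr{A}_k/\mathscr{A}_{k-1}\cong\mathscr{R}
\end{equation}
as graded rings.

Choose homogeneous generators $P_1,\ldots,P_N$ of $\mathscr{R}$, of degrees $k_j\geq1$, and choose $f_j\in\mathscr{A}$ with $f_j=P_j+o(\varrho^{k_j})$. Let $\CC^\times$ act on $\CC^N$ by $t\cdot w=(t^{k_1}w_1,\ldots,t^{k_N}w_N)$. By \eqref{graded} and induction on the degree, the Rees algebra $\mathscr{B}=\bigoplus_{k\geq0}t^k\mathscr{A}_k\subset\mathscr{A}[t]$ is generated by $t$ and the elements $w_j=t^{k_j}f_j$. It is a domain, and so defines an irreducible variety $\mathscr{X}\subset\CC^N\times\CC$ which is flat over the $t$-line. Because $\mathscr{B}/(t)=\mathscr{R}$ and $\mathscr{B}/(t-1)=\mathscr{A}$, its fibers are
$$X_0=\CC^m/\varGamma,\qquad X:=X_1=\operatorname{Spec}\mathscr{A},\qquad X_t=t\cdot X\quad(t\neq0).$$
In particular, $X$ is irreducible of dimension $m$. It is also normal, since $X_0$ is normal, normality of the fibers is an open condition in a flat family, and the $\CC^\times$-action contracts $\mathscr{X}$ to the origin. We have a holomorphic map
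$$F=(f_1,\ldots,f_N):M\longrightarrow X.$$
When $\varGamma$ is trivial we take $P_j=z^j$, and then $X=\CC^m$.

To compare $X$ with $X_0$ at infinity, choose an $\RR^+$-equivariant tubular neighborhood of $X_0-\{0\}$ in $\CC^N$, with projection $\varpi$. Suppose that, for some $\nu\geq1$,
\begin{equation}\label{order}
\Theta(w)\in t^\nu\mathscr{B}\ \text{ for each weighted homogeneous polynomial $\Theta$ with $\Theta|_{X_0}=0$.}
\end{equation}
This always holds for $\nu=1$. Near any point of $X_0-\{0\}$, pick $N-m$ such polynomials with independent differentials. The corresponding equations $\Theta(w)=t^\nu\Theta'(w,t)$ define an $(m+1)$-manifold which contains $\mathscr{X}$, and so locally coincides with it. By the implicit function theorem, $X_t$ is therefore $O(t^\nu)$-close to $X_0$ in every $C^\ell$ norm, on compact subsets of $\CC^N-\{0\}$. Rescaling, we find that $\varpi$ is a diffeomorphism between complements of compact sets in $X$ and $X_0$. It carries the complex structure of $X$ to a $\varGamma$-invariant complex structure $J_0+K$ on the exterior of a ball in $\CC^m$, whose Euclidean derivatives satisfy
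\begin{equation}\label{Kdecay}
\triangledown^\ell K=O(|y|^{-\nu-\ell}),\qquad\ell\geq0.
\end{equation}
Of course, $K=0$ when $\varGamma$ is trivial.

\begin{prop}\label{chart}
The map $F$ sends a neighborhood of infinity in $E$ biholomorphically onto the complement of a compact subset of $X$. Near infinity, $\varpi\circ F$ lifts to an equivariant diffeomorphism $y=x+v(x)$ with $v=o(\varrho)$.
\end{prop}
\begin{proof}
As $t\searrow0$, the maps $t\cdot F(x/t)$ converge to $(P_1,\ldots,P_N)$ uniformly on compact subsets of $\CC^m-\{0\}$. Hence $\varpi\circ F$ is defined near infinity, and has a unique lift of the form $y=x+o(\varrho)$. Over each sufficiently distant point, $y$ has a compact fiber and Brouwer degree $1$. Moreover, $y$ is holomorphic from $J$ to $J_0+K$. These fibers are therefore compact analytic sets, and so are finite, since $\omega$ is exact on $E$. The local degrees of a holomorphic map are non-zero and all have the same sign, so each such fiber is a single point. The claim follows, as an injective holomorphic map between manifolds of equal dimension is biholomorphic onto its image.
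\end{proof}

This brings us to our first main result.

\begin{thm}\label{structure}
Let $(M^{2m},g,J)$, $m\geq2$, be an ALE K\"ahler manifold whose metric satisfies \eqref{falloff} for some $\tau>0$. Then $M$ has exactly one end, and its group $\varGamma$ is conjugate to a subgroup of $\mathbf{U}(m)$. There is a proper holomorphic surjection $F:M\to X$, biholomorphic over the complement of a finite set, where $X$ is a normal affine variety that is the general fiber of a flat deformation of $\CC^m/\varGamma$. If $M$ is AE, then $X=\CC^m$. If in addition $m=2$, then $(M,J)$ is an iterated blow-up of $\CC^2$.
\end{thm}
\begin{proof}
Fix an end $E$. Proposition \ref{holo}(a) gives a non-constant holomorphic function on $M$ whose differential is $L^2$ on every other end. By Proposition \ref{holo}(b), there can be no other end. It follows that $F$ is proper. Its image is an analytic set with non-empty interior in the irreducible variety $X$, and so is all of $X$. By Proposition \ref{chart}, $F$ is biholomorphic over the complement of a compact set. The singular points of $X$ and the critical values of $F$ thus form a compact analytic subset of $\CC^N$, which must be finite. Over its connected complement, $F$ is a covering of degree one. The last assertion holds because a proper modification of smooth surfaces with compact exceptional set factors into blow-ups of points \cite[\S III.4]{bpv}.
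\end{proof}

In order to discuss the mass, we will need faster fall-off. From now on, we assume that
\begin{equation}\label{star}
\text{either }\ \tau>m-1,\quad\text{or }\ \varGamma=\{1\}\ \text{ and }\ g-\delta=o(\varrho^{1-m}).
\end{equation}

\begin{prop}\label{sharp}
If \eqref{star} holds, the $f_j$ can be chosen so that $\triangledown v=\bo(\varrho^{1-m})$. When $\varGamma\neq\{1\}$, we can also arrange that $v=O(\varrho^{2-m})$ and that \eqref{Kdecay} holds with $\nu=m$.
\end{prop}
\begin{proof}
If $\varGamma$ is trivial, apply Proposition \ref{expand}(a) to $df_j$, with $a=0$, $\tau=m-1$, and $b=1-m$. This gives $df_j=dz^j+\bo(\varrho^{1-m})$, as required.

Otherwise, we may assume that $m-1<\tau<m$. We claim that for each $P\in\mathscr{R}_k$ there is an $f\in\mathscr{A}$ with
\begin{equation}\label{goodlift}
df=dP+\bO(\varrho^{k-1-\tau}),\qquad f=P+O(\varrho^{k-\tau}).
\end{equation}
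We argue by induction on $k\geq1$, starting from any $f\in\mathscr{A}_k$ that represents $P$ in \eqref{graded}. The number $b=k-1-\tau$ is admissible, so $df=dQ+\bO(\varrho^b)$ for an invariant polynomial $Q$ with top part $P$. We may discard the constant term of $Q$ and all terms of degree less than $k-\tau$. Since $\bar\partial f=0$ and $J-J_0=\bO(\varrho^{-\tau})$, we have $\bar\partial_0Q=\bO(\varrho^b)$, and so $Q$ is holomorphic. Subtracting from $f$ the functions already assigned to the lower homogeneous parts of $Q$ gives the first half of \eqref{goodlift}. The second half follows from Lemma \ref{pointwise}, after adjusting $f$ by a constant.

Choose the $f_j$ in this way. If $\Theta$ is as in \eqref{order}, of weighted degree $e$, then $\Theta(F)=O(\varrho^{e-\tau})$. Orders of growth in $\mathscr{A}$ are integers, so $\Theta(F)\in\mathscr{A}_{e-m}$, and hence $\Theta(w)=t^e\Theta(F)\in t^m\mathscr{B}$. Thus we may take $\nu=m$. Finally, on a fixed annulus, $t\cdot F(x/t)$ differs from $(P_1,\ldots,P_N)$ by $O(t^\tau)$ in both $C^0$ and $W^{1,2}$. Composing with the smooth map $\varpi$ gives $v=O(\varrho^{1-\tau})$ and $\triangledown v=\bO(\varrho^{-\tau})$.
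\end{proof}

\section{Mass as a Flux}

Let $\rho$ be the Ricci form of $g$, so that $2\rho\wedge\omega^{m-1}=(m-1)!\,s\,d\mu$. Choose a $1$-form $\theta$ near infinity in $E$ with $d\theta=2\rho$, and set
$$\Phi_r=-\frac1{(m-1)!}\int_Ed\chi_r\wedge\theta\wedge\omega^{m-1}.$$
This does not depend on $\theta$, since two choices differ by an exact form. Stokes' theorem gives $\Phi_{r'}-\Phi_r=\int(\chi_{r'}-\chi_r)s\,d\mu$, so $\Phi_r$ has a limit if $s\in L^1(E)$. Under Chru\'{s}ciel's conditions, Hein and LeBrun \cite{heinleb} showed that the mass is a flux of this kind. In our setting, the difficulty is that $\theta$ involves derivatives of the metric, about which we have assumed nothing. We will recover just enough control from the equation for the scalar curvature.

\begin{prop}\label{flux}
If \eqref{star} holds and $s\in L^1(E)$, then the limit \eqref{massdef} exists, and $\mass(E)=\mathfrak{c}_m\lim_{r\to\infty}\Phi_r$.
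\end{prop}
\begin{proof}
We work on the universal cover of $E$, which multiplies both sides by $|\varGamma|$. Let $y=x+v$ and $K$ be as in Proposition \ref{sharp}. In the AE case, all the terms below that involve $K$, $\lambda$, $Z$, or $B$ vanish.

\medskip\noindent{\em Step 1: A primitive of the Ricci form.} Set
$$u=\log|\det(I+\triangledown v)|-\tfrac12\log\det(g_{jk}),$$
so that $e^ud\mu$ is the pull-back by $y$ of Lebesgue measure. Let $w=w(y)$ be local holomorphic coordinates for $\tilde J=J_0+K$, with real Jacobian matrix $W$, and put $\tilde u=\log|\det W|$. The usual formula for the Ricci form reads $2\rho=dd^c(u+y^*\tilde u)$.

We compute $dd^c\tilde u$ in the $y$ coordinates, thereby recovering a special case of a formula in \cite{gst}. The matrix-valued form $G=W^{-1}dW$ satisfies
$$G(\xi)\eta=G(\eta)\xi,\qquad dG=-G\wedge G,\qquad d\tilde u=\tr G,\qquad d\tilde J=[\tilde J,G].$$
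Consequently, the $1$-form $\lambda$ with components $\lambda_k=K^\ell_{k,\ell}$ equals $\tr(\tilde JG)+d^c\tilde u$. Moreover,
$$d\tr(\tilde JG)(\xi,\eta)=\tr\big([\tilde J,G(\xi)]\,G(\eta)\big)=-\tfrac12\tr\big((\triangledown_\xi K)\,\tilde J\,\triangledown_\eta K\big),$$
because only the $\tilde J$-antilinear part $-\frac12\tilde J\triangledown_\eta K$ of $G(\eta)$ contributes. So $dd^c\tilde u-d\lambda$ is a globally defined closed form of size $O(|y|^{-2m-2})$, and \eqref{radial} gives it a primitive of size $O(|y|^{-2m-1})$. We may therefore take
$$\theta=d^cu+y^*\lambda',\qquad\lambda'=\lambda+O(|y|^{-2m-1}).$$
If $Z$ is the vector field with $Z\lrcorner\,\omega=y^*\lambda'$, it follows that
\begin{equation}\label{poisson}
\Delta u=s-\dv Z,\qquad
\Phi_r=-\int\big[\langle\nabla u,\nabla\chi_r\rangle+(y^*\lambda')(J\nabla\chi_r)\big]d\mu.
\end{equation}

\medskip\noindent{\em Step 2: Rescaling.} Divide $x$ and $y$ by $r$, and $g$ by $r^2$, keeping the same names for everything. Put $\epsilon=r^{1-m}$. Both $\Phi_r$ and the integral in \eqref{massdef} are multiplied by $r^{2-n}=\epsilon^2$. With $h=g-\delta$ and $\chi=\chi(|x|)$, our task is therefore to show that the rescaled flux $\Phi$ differs by $o(\epsilon^2)$ from
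$$L(h)=\int h_{k\ell}\,(\chi_{,k\ell}-\delta_{k\ell}\Delta_0\chi)\,dx.$$
Let $q=|h|+|J-J_0|+|\triangledown v|+|K\circ y|$. On the annulus $U=\{\frac14<|x|<8\}$, our hypotheses and Propositions \ref{limitJ} and \ref{sharp} give
$$\|h\|_{C^0}+\|K\|_{C^2}+\|q\|_{L^2}+\|Z\|_{L^2}=o(\epsilon),\qquad\|s\|_{L^1}=o(\epsilon^2).$$
Since either $K=0$ or $v=O(\epsilon)$, the components of $K\circ y-K$ and $\lambda'\circ y-\lambda$ are uniformly $o(\epsilon^2)$. Define $B(\xi,\eta)=\delta(KJ_0\xi,\eta)$. Freezing coefficients and integrating by parts, we then obtain
\begin{equation}\label{lambdaterm}
-\!\int(y^*\lambda')(J\nabla\chi)\,d\mu=-\!\int\lambda(J_0\nabla_0\chi)\,dx+o(\epsilon^2)=\int B_{k\ell}\chi_{,k\ell}\,dx+o(\epsilon^2).
\end{equation}

\medskip\noindent{\em Step 3: The mass integral.} Regard $v$ as a vector field, and set
$$\hat h=h-\mathscr{L}_v\delta,\qquad\hat\omega=\omega-\omega_0-\mathscr{L}_v\omega_0,\qquad H=-\hat\omega(J_0\cdot,\cdot).$$
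Integration by parts shows that $L(\mathscr{L}_v\delta)=0$, so $L(h)=L(\hat h)$. The identities $(I+\triangledown v)J=(J_0+K\circ y)(I+\triangledown v)$ and $\omega=g(J\cdot,\cdot)$ give, at every point,
\begin{align*}
J-J_0&=K\circ y+[J_0,\triangledown v]+O(q^2),\\
\omega-\omega_0&=h(J_0\cdot,\cdot)+\delta((J-J_0)\cdot,\cdot)+O(q^2).
\end{align*}
Hence $\hat\omega=\hat h(J_0\cdot,\cdot)+\delta((K\circ y)\cdot,\cdot)+O(q^2)$, and so $\hat h=H+B$ up to an error which is $o(\epsilon^2)$ in $L^1(U)$. Now $\tr B=-\frac12\tr K^2=o(\epsilon^2)$, because $\tilde J^2=-I$. On the other hand, $\hat\omega$ is closed, and summing $d\hat\omega(J_0e_k,e_\ell,e_k)=0$ over the standard basis vectors $e_k$ gives $H_{k\ell,k}=\frac12(\tr H)_{,\ell}$. Thus $\int H_{k\ell}\chi_{,k\ell}\,dx=\frac12\int\tr H\,\Delta_0\chi\,dx$, and we conclude that
\begin{equation}\label{linear}
L(h)=-\tfrac12\int\tr\hat h\ \Delta_0\chi\,dx+\int B_{k\ell}\chi_{,k\ell}\,dx+o(\epsilon^2).
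\end{equation}

\medskip\noindent{\em Step 4: Control of $u$.} Fix a small constant $c=c(n)>0$, and let $\mathcal{S}=\{q>c\}\subset U$. This set has measure $|\mathcal{S}|=o(\epsilon^2)$. Off $\mathcal{S}$, we have $u=-\frac12\tr\hat h+O(q^2)$, and in particular $|u|\leq Cq$. On $\mathcal{S}$, we still have $u\leq Cq$, but we do not yet have any lower bound for $u$.

Using \eqref{poisson}, write $u=u_1+u_2+u_3$, where $u_1$ and $u_2$ vanish on $\partial U$ and
$$\Delta u_1=s,\qquad\Delta u_2=-\dv Z,\qquad\Delta u_3=0.$$
The energy estimate gives $\|u_2\|_{W^{1,2}}=o(\epsilon)$. To estimate $u_1$, we use Stampacchia's duality argument. If $V$ is a bounded vector field, the solution $\psi\in W^{1,2}_0(U)$ of $\Delta\psi=\dv V$ satisfies $\sup|\psi|\leq C\sup|V|$ by \cite[Theorem 8.16]{gt}, and $\int\langle V,\nabla u_1\rangle\,d\mu=-\int\psi s\,d\mu$. Hence $\|u_1\|_{W^{1,1}}\leq C\|s\|_{L^1}=o(\epsilon^2)$.

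Since $u_3\leq Cq+|u_1|+|u_2|$, the positive part of $u_3$ is $o(\epsilon)$ in $L^{n/(n-1)}(U)$. By \cite[Theorem 8.17]{gt}, it follows that $u_3\leq\epsilon'$ on $\{\frac13<|x|<6\}$ for some positive $\epsilon'=o(\epsilon)$. As $\int_{U-\mathcal{S}}|u_3|=o(\epsilon)$, there is also a point of $U'=\{\frac12<|x|<4\}$ at which $u_3=o(\epsilon)$. Moser's Harnack inequality \cite[Corollary 8.21]{gt}, applied to $\epsilon'-u_3$, now gives
\begin{equation}\label{harnack}
\sup_{U'}|u_3|=o(\epsilon).
\end{equation}
The constants in all these estimates depend only on the ellipticity bound $|g-\delta|\leq\frac12$ and the dimension.

By \eqref{cacc} and \eqref{harnack}, $du_3$ is $o(\epsilon)$ in $L^2$ on the support of $d\chi$. So $du$ is $o(\epsilon)$ in $L^1$ there, and since $\|h\|_{C^0}=o(\epsilon)$,
\begin{equation}\label{uterm}
-\int\langle\nabla u,\nabla\chi\rangle\,d\mu=\int u\,\Delta_0\chi\,dx+o(\epsilon^2).
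\end{equation}
Furthermore,
$$\int_{\mathcal{S}\cap U'}|u|\,dx\leq\|u_1\|_{L^1}+|\mathcal{S}|^{1/2}\|u_2\|_{L^2}+|\mathcal{S}|\sup_{U'}|u_3|=o(\epsilon^2),$$
while $|\tr\hat h|\leq Cq^2$ on $\mathcal{S}$. Therefore $u+\frac12\tr\hat h$ is $o(\epsilon^2)$ in $L^1(U')$. Adding \eqref{lambdaterm} to \eqref{uterm} and comparing with \eqref{linear}, we obtain $\Phi=L(h)+o(\epsilon^2)$.
\end{proof}

The mass formula is now a matter of Stokes' theorem.

\begin{thm}\label{formula}
Let $(M^{2m},g,J)$, $m\geq2$, be an ALE K\"ahler manifold with $s\in L^1$ whose metric satisfies \eqref{falloff} for some $\tau>m-1$. Then the mass of its unique end exists, and is given by
$$\mass(E)=-\frac{\langle\clubsuit(c_1),[\omega]^{m-1}\rangle}{(2m-1)\pi^{m-1}}+\frac{(m-1)!}{4(2m-1)\pi^m}\int_Ms\,d\mu,$$
where $\clubsuit$ inverts the natural isomorphism $H^2_c(M)\to H^2(M)$. In particular, the mass depends neither on the asymptotic chart nor on $\chi$.
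\end{thm}
\begin{proof}
There is only one end, by Theorem \ref{structure}, and $H^2_c(M)\to H^2(M)$ is an isomorphism because $H^1(E,\RR)=H^2(E,\RR)=0$. The compactly supported form $2\rho-d[(1-\chi_r)\theta]=2\chi_r\rho+d\chi_r\wedge\theta$ represents $4\pi\clubsuit(c_1)$. Therefore
$$\frac{4\pi}{(m-1)!}\langle\clubsuit(c_1),[\omega]^{m-1}\rangle=\int_M\chi_r\,s\,d\mu-\Phi_r.$$
Now let $r\to\infty$ and apply Proposition \ref{flux}.
\end{proof}

\begin{rmk}
One cannot in general recover Chru\'{s}ciel's conditions from ours by changing the chart. Fix a non-zero real $\psi\in C_c^\infty(\CC^m)$ and points with $|p_j|=2^j$, and put $a_j=2^{-jm}$ and $\ell_j=a_j^2$. Add to $\omega_0$ the forms $dd_0^c[a_j\ell_j^2\,\psi((z-p_j)/\ell_j)]$ for all large $j$. The resulting K\"ahler metric is AE of order $m$, and has $s\in L^1$. Near $p_j$, however, there are loops of length $O(\ell_j)$ whose holonomy differs from the identity by an amount comparable to $a_j\gg\ell_j$. So no asymptotic chart has even bounded Christoffel symbols.
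\end{rmk}

\section{Weighing the Canonical Divisor}

We now suppose that $E$ is an AE end, and continue to assume nothing but completeness about the rest of $M$. In this case, \S\ref{filling} provides a holomorphic map $F:M\to\CC^m$. It is unique up to affine transformations, since its components and the constants span $\mathscr{A}_1$. As in \cite{heinleb}, we consider the holomorphic $m$-form
$$\sigma=F^*(dz^1\wedge\cdots\wedge dz^m)$$
and its zero divisor $D=\sum n_jD_j$. This is an effective canonical divisor, which avoids a neighborhood of infinity in $E$. When there are other ends, we do not assume that the $D_j$ are compact, or finite in number. We normalize the norm so that $|\sigma|^2d\mu$ is the pull-back of Lebesgue measure.

\begin{lem}\label{inject}
The map $F$ embeds $M-D$ as an open subset of $\CC^m$, and $\sigma$ is tame.
\end{lem}
\begin{proof}
By Proposition \ref{chart}, $F$ maps a neighborhood $\mathcal{V}$ of infinity in $E$ biholomorphically onto some region $\{|z|>R\}$, with $|F|=R$ on $\partial\mathcal{V}$. Hartogs' theorem and analytic continuation thus show that every holomorphic $m$-form on $M$ equals $(f\circ F)\sigma$ for an entire function $f$.

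Suppose that $p\neq p'$ are points of $M-D$ with $F(p)=F(p')=z_0$. We will use the following case of Demailly's theorem \cite[Th\'eor\`eme 4.1]{demailly}. On a complete K\"ahler $m$-fold, let $\psi$ be a smooth plurisubharmonic function, and let $\gamma$ be a smooth, compactly supported, $\bar\partial$-closed $(m,1)$-form, on whose support $i\partial\bar\partial\psi\geq c\,\omega$ for some $c>0$. Then $\gamma=\bar\partial\upsilon$ for an $(m,0)$-form $\upsilon$ with $\int|\upsilon|^2e^{-\psi}d\mu\leq C\int|\gamma|^2e^{-\psi}d\mu$, where $C$ depends only on $c$ and $m$.

Let $\zeta$ be a cut-off function which equals $1$ near $p$, and is supported in a neighborhood that misses $p'$ and on which $F$ is biholomorphic. Take
$$\gamma=\bar\partial\zeta\wedge\sigma,\qquad\psi_t=|F|^2+m\log(|F-z_0|^2+t),\qquad 0<t\leq 1.$$
Since $F\neq z_0$ on the support of $\gamma$, the resulting bounds are uniform in $t$. The weights $e^{-\psi_t}$ increase as $t\searrow0$, so a weak limit gives a solution of $\bar\partial\upsilon=\gamma$ for which $|\upsilon|^2|F-z_0|^{-2m}$ is locally integrable. This $\upsilon$ is holomorphic near $p$ and $p'$, and must therefore vanish at both points. So $\zeta\sigma-\upsilon$ is a holomorphic $m$-form which vanishes at $p'$ but not at $p$. No form $(f\circ F)\sigma$ has this property, and this contradiction proves the first claim.

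If $|F|>R$ at a point outside $\mathcal{V}$, then the same holds on an open set disjoint from $\mathcal{V}$, contradicting the injectivity just proved. Hence $F(M_r)$ is bounded. Since $\int_{M_r}|\sigma|^2d\mu$ is the Euclidean volume of $F(M_r-D)$, it is finite.
\end{proof}

This finiteness is what allows us to discard the other ends.

\begin{thm}[Penrose Inequality with Arbitrary Ends]\label{penrose}
Let $(M^{2m},g,J)$, $m\geq2$, be a complete connected K\"ahler manifold with an AE end $E$ on which
$$g_{jk}=\delta_{jk}+o(|x|^{1-m})\qquad\text{and}\qquad s\in L^1(E).$$
Then $\mass(E)$ exists, and the complement of the canonical divisor $D=\sum n_jD_j$ is biholomorphic to an open subset of $\CC^m$.
\begin{enumerate}[(I)]
\item If $s\geq0$ on $M$, then
\begin{equation}\label{main}
\mass(E)\ \geq\ \frac{(m-1)!}{(2m-1)\pi^{m-1}}\sum_jn_j\Vol(D_j)+\frac{(m-1)!}{4(2m-1)\pi^m}\int_Ms\,d\mu.
\end{equation}
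In particular, both terms on the right are finite.
\item If $M-E$ has compact closure, as it does whenever $M$ is an AE manifold, then \eqref{main} is an equality, regardless of the sign of $s$. In this case $D$ is compact, and is non-empty unless $(M,J)$ is biholomorphic to $\CC^m$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertions follow from Proposition \ref{flux} and Lemma \ref{inject}. The function $u$ used in the proof of Proposition \ref{flux} is the restriction of $u=\log|\sigma|^2$, which is defined on all of $M$. By the Poincar\'e--Lelong formula,
\begin{equation}\label{lelong}
\int_Mu\,\Delta\psi\,d\mu=\int_M\psi s\,d\mu+4\pi\sum_jn_j\int_{D_j}\psi\,\frac{\omega^{m-1}}{(m-1)!}
\end{equation}
for every $\psi\in C_c^\infty(M)$. For large $r$, we also have
$$\Phi_r=-\int\langle\nabla u,\nabla\chi_r\rangle\,d\mu=\int u\,\Delta\chi_r\,d\mu.$$

In case (II), we can take $\psi=\chi_r$ in \eqref{lelong}, and Proposition \ref{flux} gives equality in \eqref{main}. The remaining claims in (II) follow from Theorem \ref{structure} and Lemma \ref{inject}.

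In case (I), we use a cut-off argument in the tradition of Gaffney \cite{gaffney} and Yau \cite{yau}. The function $e^u=|\sigma|^2$ is smooth, and off $D$ it satisfies
\begin{equation}\label{bochner}
\Delta e^u=e^u\big(|\nabla u|^2+s\big)\geq e^u|\nabla u|^2.
\end{equation}
Multiplying by $\zeta^2$ and integrating by parts gives $\int\zeta^2e^u|\nabla u|^2\leq4\int|d\zeta|^2e^u$. Take $\zeta=\zeta_i\chi_r$ and use Lemma \ref{inject}. We find that $e^u|\nabla u|^2\in L^1(M_r)$ for every $r$, and so $\nabla e^u\in L^1(M_r)$ by the Cauchy--Schwarz inequality.

For $t>0$, the function $u_t=\log(e^u+t)$ is smooth, and is subharmonic by \eqref{bochner}. Its gradient is bounded by $|\nabla e^u|/t$, and so is integrable on every $M_r$. Integrating $\zeta_i\chi_r\Delta u_t$ by parts and letting $i\to\infty$ therefore yields
$$\int_M\chi_r\,\Delta u_t\,d\mu=-\int\langle\nabla u_t,\nabla\chi_r\rangle\,d\mu.$$
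Consequently, every $\psi\in C_c^\infty(M)$ with $0\leq\psi\leq\chi_r$ satisfies
$$\int_Mu_t\,\Delta\psi\,d\mu=\int_M\psi\,\Delta u_t\,d\mu\leq-\int\langle\nabla u_t,\nabla\chi_r\rangle\,d\mu.$$
As $t\searrow0$, the functions $u_t$ converge to $u$ in $L^1_{\rm loc}(M)$, and in $C^1$ on the support of $d\chi_r$. So the right-hand side of \eqref{lelong} is at most $\Phi_r$. Letting first $r\to\infty$ and then $\psi\nearrow1$ proves \eqref{main}.
\end{proof}

For an AE manifold with $s\geq0$, the mass thus equals the divisor term in \eqref{main} exactly when $g$ is scalar-flat. The Penrose inequalities of \cite{heinleb,lebrun}, including their equality cases, are therefore special cases of Theorem \ref{penrose}. The rigidity statement of the positive mass theorem also survives in our generality.

\begin{cor}[Positive Mass Theorem with Arbitrary Ends]\label{pmt}
Let $(M,g,J)$ and $E$ be as in Theorem \ref{penrose}, with $s\geq0$. Then $\mass(E)\geq0$, and $\mass(E)=0$ if and only if $(M,g)$ is Euclidean space.
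\end{cor}
\begin{proof}
Non-negativity follows from (I). Euclidean space has mass zero by (II), since it contains no compact complex hypersurface. Conversely, suppose that $\mass(E)=0$. By \eqref{main}, $s\equiv0$ and $D=\varnothing$. In Step 4 of the proof of Proposition \ref{flux} we then have $u=u_3$, so \eqref{harnack} and \eqref{cacc} give $u=o(\varrho^{1-m})$ and $du=\bo(\varrho^{-m})$. Since $\nabla e^u$ is integrable on every $M_r$, we may integrate \eqref{bochner} against $\chi_r$ to obtain
$$\int_M\chi_r\,e^u|\nabla u|^2d\mu=-\int e^u\langle\nabla u,\nabla\chi_r\rangle\,d\mu=\Phi_r+o(1).$$
The right-hand side tends to zero, so $u$ is constant and $g$ is Ricci-flat. By \eqref{falloff}, the asymptotic volume ratio of $M$ is at least that of $\RR^n$. The rigidity case of the Bishop--Gromov theorem now shows that $(M,g)$ is Euclidean.
\end{proof}

Two examples indicate the limits of these results. The first shows that other ends can occur, and that they can make \eqref{main} strict. It is an instance of the momentum construction \cite{hwangsinger}. On $\CC^m-\{0\}$, put $t=\log|z|^2$ and $\omega=\frac i2\partial\bar\partial\Psi(t)$, where $\phi=\Psi':\RR\to(1,\infty)$ solves
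$$\phi^{m-1}\phi'=\phi^m-m\phi+m-1.$$
After a translation in $t$, we have $g=\delta+O(|z|^{2-2m})$ at infinity. The right-hand side has a double zero at $\phi=1$, so the origin becomes a complete cusp. The function $u=mt-\log(\phi^{m-1}\phi')$ satisfies $\phi^{m-1}u'=m$, which says that $s=\Delta u=0$. Thus the right-hand side of \eqref{main} vanishes, while the mass is positive by Corollary \ref{pmt}. We have not determined when equality can hold in the presence of other ends.

The second example, which goes back to Denisov and Solov'ev \cite{densol}, shows that the rate in Theorem \ref{penrose} is optimal for (II). Pull back the flat K\"ahler structure near infinity by $x\mapsto(1+a|x|^{1-m})x$, where $a\neq0$. Then $g=\delta+O(|x|^{1-m})$, but
$$(g_{k\ell,k}-g_{kk,\ell})\,\mathbf{n}^\ell=(n-1)(m-1)^2a^2\varrho^{1-n}.$$
In this chart, Euclidean space itself has non-zero mass.

\begin{rmk}
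The metrics in \cite{lebrun} are only required to be $C^2$, and our proofs apply to these as well. In that case $J$ is $C^2$, because it is parallel, and harmonic functions belong to $W^{3,p}_{\rm loc}\subset C^2$ for all large finite $p$. This applies in particular to holomorphic coordinates, in which $g$ is therefore of class $W^{2,p}_{\rm loc}$. The identities used above then hold almost everywhere and in the sense of distributions, which is all that we required. Two cited results assume more. To apply Demailly's theorem, first replace $g$ by a uniformly equivalent smooth K\"ahler metric, obtained by smoothing local potentials as in \cite{richberg}. The Bishop--Gromov theorem was applied only to a Ricci-flat K\"ahler metric, and such a metric is smooth in holomorphic coordinates.
\end{rmk}

\end{document}
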